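\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\va}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ppp}{\partial}
\newcommand{\OOO}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{Determination of source terms after incidents in convex planar domains:
the number of distinct eigenvalues and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the determination of $\mu(t)$, $0<t<T$, in
$$
\ppp_t^ku=\Delta u+\mu(t)f(x),\qquad x\in\OOO,\ t>0,\quad k=1,2,
$$
from the values of $u$ at one point, recorded only after the source has stopped.
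For $k=1$, Cheng, Lu and Yamamoto showed that uniqueness requires
$\sum_j\la_j^{-1}=\infty$, where the $\la_j$ are the \emph{distinct} Dirichlet
eigenvalues. The general bounds for multiplicities give only $\la_j=O(j^2)$.
For every smooth convex planar domain whose boundary has positive curvature,
we prove
\begin{itemize}
\item the sharp estimate $C^{-1}j\le\la_j\le Cj$;
\item uniqueness for the diffusion equation, for every non-zero source profile
and almost all positions of the source and of the monitoring point;
\item uniqueness for the wave equation with generic $f$, from an arbitrarily
short time interval and with no restriction on $T$.
\end{itemize}
The proof combines whispering gallery modes with the determinant method of
Bombieri and Pila. It relies on the divergence of the asymptotic series for the
phase of the Airy function.
\end{abstract}

\section{Introduction}

Let $\OOO\subset\R^d$ be a bounded domain with $C^\infty$ boundary. We are
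concerned with the problems
$$
\left\{\begin{array}{ll}
\ppp_tu=\Delta u+\mu(t)f(x), & x\in\OOO,\ t>0,\\
u(x,0)=0, & x\in\OOO,\\
u(x,t)=0, & x\in\ppp\OOO,\ t>0,
\end{array}\right. \eqno{(1.1)}
$$
and
$$
\left\{\begin{array}{ll}
\ppp_t^2u=\Delta u+\mu(t)f(x), & x\in\OOO,\ t>0,\\
u(x,0)=\ppp_tu(x,0)=0, & x\in\OOO,\\
u(x,t)=0, & x\in\ppp\OOO,\ t>0.
\end{array}\right. \eqno{(1.2)}
$$
The functions $f\in L^2(\OOO)$ and $\mu\in L^2(0,\infty)$ are real-valued, and
$\mu(t)=0$ for $t>T$. We write $u_\mu$ for the solution. The following problem
models an accidental release which is over before any measurement can be made.

\medskip\noindent
{\bf Inverse Problem.}
{\it Let $f$, $x_0\in\OOO$ and $T<T_1<T_2$ be given. Does $u_\mu(x_0,t)$,
$T_1<t<T_2$, determine $\mu$?}
\medskip

Let $A=-\Delta$ with $\mathcal D(A)=H^2(\OOO)\cap H^1_0(\OOO)$. Its distinct
eigenvalues are $\la_1<\la_2<\cdots$, with multiplicities $d_j$ and orthogonal
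eigenprojections $P_j$. Cheng, Lu and Yamamoto \cite[Theorem 2]{CLY} proved, for
$f\in C_0^\infty(\OOO)$ and $\mu$ of class $H^1$, that uniqueness holds for (1.1)
if and only if
$$
\sum_{j:\ (P_jf)(x_0)\ne0}\frac1{\la_j}=\infty. \eqno{(1.3)}
$$
This is never true for $d=1$. They checked (1.3) for rectangles with simple
spectrum and suitable $f$ and $x_0$. For (1.2), they treated $d=1$ and left the
case $d\ge2$ open. Their other results on $\mu$ in the wave equation assume a
growth condition on $\la_j$, and they point out that large multiplicities are the
obstacle to verifying it. For related problems with late observations, see Kian,
Liu and Yamamoto \cite{KLY} and Yamamoto \cite{Y}.

Thus one has to know how many distinct eigenvalues a given domain has. Weyl's law
counts the $d_j$ and does not answer this question. Its sharp remainder
(Seeley \cite{S}) gives $d_j=O(\la_j^{(d-1)/2})$, and hence only
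$$
\la_j=O(j^2), \eqno{(1.4)}
$$
which is the one-dimensional growth. If the periodic billiard trajectories form a
null set, then $O$ can be replaced by $o$ (Ivrii \cite{I}), which is still far
from (1.3). On a hemisphere, where $\la_j=j(j+1)$, condition (1.3) fails for all
$f$ and $x_0$. A generic domain has simple spectrum (Uhlenbeck \cite{U}), but this
says nothing about a prescribed one. For the disk, the known bound $d_j\le2$ comes
from Siegel's transcendence theorem \cite[\S15.28]{W}.

We settle the question under the assumption
$$
\mbox{$d=2$, and the outer boundary curve of $\OOO$ has positive curvature.}
\eqno{(1.5)}
$$
Holes are allowed. No symmetry, analyticity or genericity of $\OOO$ is assumed.

\medskip\noindent
{\bf \S1.1. The number of distinct eigenvalues.}

\medskip\noindent
{\bf Theorem 1.}
{\it Assume (1.5). There exist $c,N>0$ such that, for all large $\la$, the
interval $[\la/2,2\la]$ contains at least $c\la$ eigenvalues whose mutual
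distances are at least $\la^{-N}$. Consequently, there exists $C>0$ such that
$$
C^{-1}j\le\la_j\le Cj,\qquad j\in\N.
$$}

By Weyl's law, at most $C\la/M$ of the $\la_j\le\la$ have $d_j>M$. Hence we obtain

\medskip\noindent
{\bf Corollary.}
{\it Under (1.5), we have $\sum_j\la_j^{-1}=\infty$ and
$j/\sqrt{\la_j}\to\infty$. Moreover, for some $M$, a positive proportion of all
the eigenvalues, counted with multiplicity, have multiplicity at most $M$.}

\medskip\noindent
{\bf Example 1.} For a square, the $\la_j$ are proportional to the sums of two
positive squares, and Landau's theorem shows that $\la_j$ has the order
$j\sqrt{\log j}$. Thus Theorem 1 does not extend to all convex domains.
\medskip

To our knowledge, the exponent $2$ in (1.4) had not been lowered for the class
(1.5). A positive proportion of the spectrum is known to be approximated by
whispering gallery modes: see Keller and Rubinow \cite{KR}, Lazutkin \cite{L2},
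Colin de Verdi\`ere \cite{CdV} and Popov \cite{P1}. These approximate eigenvalues
are labelled by points of $\Z^2$, but different labels might give the same value.
The new point here is that this happens only a bounded number of times on average.

\medskip\noindent
{\bf \S1.2. Determination of $\mu(t)$ in the diffusion equation.}
\medskip

Let $f_0\in L^2(\R^2)$ vanish for $|x|>r_0$, and set
$\OOO'=\{y\in\OOO;\ \dist(y,\ppp\OOO)>r_0\}$ and $\T=\R/2\pi\Z$. We place the
profile $f_0$ in $\OOO$ by a rigid motion:
$$
f(y+\mathcal R_\psi x)=f_0(x),\qquad y\in\OOO',\ \psi\in\T, \eqno{(1.6)}
$$
where $\mathcal R_\psi$ is the rotation by the angle $\psi$.

\medskip\noindent
{\bf Theorem 2.}
{\it Assume (1.5) and $f_0\ne0$. For almost every
$(y,\psi,x_0)\in\OOO'\times\T\times\OOO$, the source (1.6) satisfies (1.3), and the
following holds for (1.1) and all $0<T<T_1<T_2$: if
$u_{\mu_1}(x_0,t)=u_{\mu_2}(x_0,t)$ for $T_1<t<T_2$, then $\mu_1=\mu_2$.}
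\medskip

No hypothesis on the eigenvalues or on the Fourier coefficients of $f$ remains.

\medskip\noindent
{\bf Example 2.} Exceptional positions do occur. A radial profile at the center of
a disk excites only radial eigenfunctions, whose eigenvalues grow like $j^2$. Then
(1.3) fails for every $x_0$.

\medskip\noindent
{\bf \S1.3. Determination of $\mu(t)$ in the wave equation.}

\medskip\noindent
{\bf Theorem 3.}
{\it Assume (1.5). For almost every $x_0\in\OOO$, there exists a dense $G_\delta$
set $\mathcal G\subset\mathcal D(A)$ such that the following holds for (1.2), all
$f\in\mathcal G$ and all $0<T<T_1<T_2$: if $u_{\mu_1}(x_0,t)=u_{\mu_2}(x_0,t)$ for
$T_1<t<T_2$, then $\mu_1=\mu_2$.}
\medskip

This should be compared with \cite[Theorem 3]{CLY}, where $\OOO=(0,\ell)$ and
$T\le2\ell\le T_2-T_1$. Our method does not cover general non-convex domains or
$d\ge3$, and we leave these cases open.

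In Section 2 we construct approximate eigenvalues, in a form which keeps track of
the Airy function. Section 3 establishes two geometric properties of their labels.
Theorem 1 is proved in Section 4, and Theorems 2 and 3 in Section 5. The Appendix
derives from the KAM theorem the statement on caustics which we use.

\section{Construction of approximate eigenvalues}

From now on we assume (1.5). ``Smooth'' means $C^\infty$, up to the end points in
the case of closed intervals. We write $O(\om^{-\infty})$ for a quantity which is
$O(\om^{-N})$ for every $N$.

For $z>0$, the Airy function has the form $\Ai(-z)=M(z)\sin\Theta(z)$, where
$$
\Theta'=\frac1{\pi M^2},\qquad
\Theta(z)=\frac23z^{3/2}+\frac\pi4+O(z^{-3/2}), \eqno{(2.1)}
$$
$$
\pi M(z)^2\sim z^{-1/2}\sum_{k=0}^\infty
(-1)^k\frac{1\cdot3\cdot5\cdots(6k-1)}{k!\,96^k}\,z^{-3k}
\quad\mbox{as $z\to\infty$} \eqno{(2.2)}
$$
(\cite[\S9.8]{NIST}). The expansion may be differentiated term by term. Hence
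$z^{-3/2}\Theta$, $z^{-1/2}\Theta'$ and $z^{-1/2}M'/M$ are smooth functions of
$\ep=z^{-3/2}\ge0$.

\medskip\noindent
{\bf Proposition 1.}
{\it There exist $\al_0,\ep_0>0$, a closed set $E\subset[0,\al_0]$, and smooth real
functions $L$ on $[0,\al_0]$ and $q$ on $[0,\sqrt{\al_0}]\times[0,\ep_0]$ with the
following properties.

(i) $0\in E$, and every neighborhood of a point of $E\cap[0,\al_0)$ meets $E$ in a
set of positive measure.

(ii) $L>0$, $L'<0$, $q(\beta,0)=\frac2{3\pi}$ and
$q(0,\ep)=\frac\ep\pi\Theta(\ep^{-2/3})$.

(iii) Set
$$
Q(\al,h)=\al^{3/2}q(\al^{1/2},h\al^{-3/2}),\qquad
\Gamma(\al,h)=(L(\al),Q(\al,h)).
$$
Let $I\subset(0,\al_0)$ be compact and $N\in\N$. If $\om$ is sufficiently large and
$$
\al\in I,\qquad\dist(\al,E)\le\om^{-1/3},\qquad
\om\,\Gamma(\al,1/\om)\in\Z^2, \eqno{(2.3)}
$$
then $|\sqrt{\la_j}-\om|\le\om^{-N}$ for some $j$.}
\medskip

By (i), $E$ has no isolated points in $[0,\al_0)$. We often use the following
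consequence:
$$
\begin{array}{l}
\mbox{a smooth function which vanishes for $\al\in E$ vanishes there to infinite}\\
\mbox{order, and so it is $O(\om^{-\infty})$ for $\al\in I$,
$\dist(\al,E)\le\om^{-1/3}$.}
\end{array} \eqno{(2.4)}
$$

Let $\OOO_0$ be the convex domain enclosed by the outer boundary of $\OOO$, and let
$e(\va)=(\cos\va,\sin\va)$. We parametrize $\ppp\OOO_0$ by $\gamma(s)$, $s\in\T$, so
that $\gamma'(s)=r(s)e(s)$ with $r>0$. Then $e'(s)$ is the inward normal. We set
$p_0(\va)=-\gamma(\va)\cdot e'(\va)$. The next lemma is Lazutkin's theorem on
caustics; see the Appendix.

\medskip\noindent
{\bf Lemma 1.}
{\it There exist a smooth function $p$ on $\T\times[0,\al_0]$, with
$p(\cdot,0)=p_0$ and $\ppp_\al p<0$, and a closed set $E_0\subset[0,\al_0]$ of
density one at $0$, with the following property. For $\al\in E_0\setminus\{0\}$ and
$s\in\T$, there is $\vartheta\in(0,\pi/2)$ such that
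$$
\gamma(s)\cdot e'(\va)+p(\va,\al)=0\qquad\mbox{for $\va=s\pm\vartheta$.}
$$}

\noindent
{\bf Proof of Proposition 1.}
We decrease $\al_0$ whenever necessary. Set
$$
S(\va,\al)=\int_0^\va p(\va',\al)\,d\va',\qquad L(\al)=\frac{S(2\pi,\al)}{2\pi}.
$$
Then $L(0)=|\ppp\OOO_0|/2\pi>0$ and $L'<0$. If $\om L(\al)\in\Z$, then $e^{i\om S}$
is $2\pi$-periodic in $\va$. We consider
$$
U(x)=\int_\T e^{i\om(x\cdot e(\va)+S(\va,\al))}B(\va,\al,1/\om)\,d\va, \eqno{(2.5)}
$$
which satisfies $(\Delta+\om^2)U=0$ in $\R^2$. We shall choose $B$ so that $U$ is
very small on $\ppp\OOO_0$.

\medskip\noindent
{\bf First Step: the phase.}
Let $\Phi(s,\va,\al)=\gamma(s)\cdot e(\va)+S(\va,\al)$. Then
$$
\ppp_\va\Phi=(\gamma(s)-\gamma(\va))\cdot e'(\va)-(p_0(\va)-p(\va,\al)).
$$
The first term is positive except for a double zero at $\va=s$. Thus, for $\al>0$,
there are exactly two critical points $\va_-<s<\va_+$, and they merge at $\al=0$.
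The normal form of Chester, Friedman and Ursell (see \cite[Theorem 7.5.13]{H})
gives a smooth change of variable $t=t(s,\va,\al)$ near $\va=s$, with
$\ppp_\va t>0$, such that
$$
\Phi=\theta(s,\al)+\frac{t^3}3-\zeta(s,\al)t,\qquad
\zeta(s,0)=0,\quad\ppp_\al\zeta(s,0)>0.
$$
The critical values are
$$
\Phi(s,\va_\pm,\al)=\theta\mp\frac23\zeta^{3/2}. \eqno{(2.6)}
$$
For $\al>0$, these conditions determine $\theta$, $\zeta$ and $t$ uniquely. Hence
the local normal forms fit together for all $s$ and $0\le\al\le\al_0$. Moreover,
$\zeta$ is periodic in $s$, and $\theta(s+2\pi,\al)=\theta(s,\al)+2\pi L(\al)$.

For $\al\in E_0$ we have $\va_\pm=s\pm\vartheta$. Therefore
$\ppp_s\Phi=r(s)\cos(\va-s)$ takes the same value at $\va_+$ and $\va_-$, and (2.6)
shows that $\zeta$ does not depend on $s$. We take $\zeta(0,\al)$ as a new
parameter and call it $\al$ again. Then $\zeta(s,\al)=\al$ for $\al\in E_0$.

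Set $\rho(\al)=\sqrt\al/|L'(\al)|$, and consider the condition
$$
|\sin k\rho|\ge\frac\rho{2k^3}\qquad\mbox{for all $k\in\N$.} \eqno{(2.7)}
$$
For a given $k$, the inequality holds when $k\rho\le\pi/2$, and the set of
$\rho\in(0,\delta)$ which violate it has measure at most $C\delta^2k^{-3}$. Thus the
closed set of $\al\in E_0$ satisfying (2.7) still has density one at $0$. Let $E$ be
the support of the restriction of the Lebesgue measure to this set. Then (i) holds.

We introduce
$$
\xi(\va,\al)=\frac{\ppp_\al S}{L'},\qquad
\xi_0(s,\al)=\frac{\ppp_\al\theta}{L'}.
$$
Since $\ppp_\va\xi=\ppp_\al p/L'>0$, the map $\va\mapsto\xi$ is a diffeomorphism of
$\T$. On $E$ we have $\ppp_\al\zeta=1$, and the differentiation of (2.6) in $\al$
gives
$$
\xi(\va_\pm,\al)=\xi_0(s,\al)\pm\rho(\al),\qquad\al\in E. \eqno{(2.8)}
$$
Letting $\al\to0$, we find $\xi_0(s,0)=\xi(s,0)$. Hence $s\mapsto\xi_0$ is also a
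diffeomorphism of $\T$.

\medskip\noindent
{\bf Second Step: the amplitude.}
Let $B(\va,\al,h)$ be smooth, with Taylor series $\sum h^jB_j$ at $h=0$. Then
(see \cite[Theorem 7.7.18]{H})
$$
U(\gamma(s))=2\pi\om^{-1/3}e^{i\om\theta}
\left(a\Ai(-\om^{2/3}\zeta)-i\om^{-1/3}b\Ai'(-\om^{2/3}\zeta)\right)
+O(\om^{-\infty}), \eqno{(2.9)}
$$
with $a\sim\sum\om^{-j}a_j$ and $b\sim\sum\om^{-j}b_j$. We recall how the
coefficients arise. One divides the amplitude $g$ of the integral in $t$ as
$$
g=\mathsf a[g]+\mathsf b[g]\,t+(t^2-\zeta)\widetilde g,
$$
$$
\mathsf a[g]=\frac{g(\sqrt\zeta)+g(-\sqrt\zeta)}2,\qquad
\mathsf b[g]=\frac{g(\sqrt\zeta)-g(-\sqrt\zeta)}{2\sqrt\zeta}.
$$
Integration by parts replaces the last term by $i\om^{-1}\ppp_t\widetilde g$, and
one repeats the procedure. The division preserves smoothness up to $\al=0$. Thus
$a_j$ and $b_j$ are smooth on $\T\times[0,\al_0]$. With $J=\ppp\va/\ppp t$, the
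differences $a_j-\mathsf a[B_jJ]$ and $b_j-\mathsf b[B_jJ]$ depend only on
$B_0,\dots,B_{j-1}$, and they vanish for $j=0$.

We claim that there exist smooth $B_j$ and smooth complex-valued $\sigma_j(\al)$
such that $a_0>0$ and
$$
b_0=0,\qquad b_j=\sum_{l=1}^j\sigma_la_{j-l}\quad(j\ge1)
\qquad\mbox{for $\al\in E$.} \eqno{(2.10)}
$$
We take $B_0=(\ppp_\va\xi)^{1/2}$, so that $a_0>0$. Let $\al\in E\setminus\{0\}$. At
$\va=\va_\pm$ we have
$$
J^2\ppp_\va^2\Phi=\pm2\sqrt\al,\qquad
(\ppp_s\va_\pm)\,\ppp_\va^2\Phi=-\ppp_s\ppp_\va\Phi=\pm r\sin\vartheta.
$$
By (2.8), it follows that $(B_0J)^2=2\sqrt\al\,\ppp_s\xi_0/(r\sin\vartheta)$ at both
critical points. Hence $b_0=0$, and $B_0J=a_0$ at both points.

For $j\ge1$ we look for $B_j=B_0V_j(\xi,\al)$. By (2.8), equation (2.10) becomes
$$
\frac{V_j(\xi_0+\rho,\al)-V_j(\xi_0-\rho,\al)}{2\rho}
=|L'|\sigma_j+R_j(\xi_0,\al), \eqno{(2.11)}
$$
where $R_j=\sum_kR_{jk}(\al)e^{ik\xi_0}$ is already known and is smooth on
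$\T\times[0,\al_0]$. The function $\delta_k(\al)=\rho^{-1}\sin k\rho$ is smooth, and
$|\ppp_\al^l\delta_k|\le C_l|k|^{2l+1}$. Let $\chi\in C^\infty(\R)$ vanish on
$[-\frac14,\frac14]$ and equal $1$ outside $(-\frac12,\frac12)$. We set
$$
\sigma_j=-\frac{R_{j0}}{|L'|},\qquad
V_j(\xi,\al)=\sum_{k\ne0}R_{jk}\,\frac{\chi(|k|^3\delta_k)}{i\delta_k}\,e^{ik\xi}.
$$
Each derivative of $\chi(|k|^3\delta_k)/\delta_k$ grows at most polynomially in
$k$, and so $V_j$ is smooth. By (2.7), it solves (2.11) on $E$. This proves the
claim.

By Borel's lemma, we fix smooth functions $B(\va,\al,h)$ and $\sigma(\al,h)$ with
the Taylor series $\sum_{j\ge0}h^jB_j$ and $\sum_{j\ge1}h^j\sigma_j$. We write
$\sigma=\varsigma+i\tau$ with real $\varsigma$ and $\tau$.

\medskip\noindent
{\bf Third Step: the boundary condition.}
With $z=\ep^{-2/3}$ and $\tau=\tau(\beta^2,\beta^3\ep)$, we define
$$
q(\beta,\ep)=\frac\ep\pi\left(\Theta(z)-\arctan
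\frac{\beta\tau z^{-1/2}\Theta'(z)}{1-\beta\tau z^{-1/2}M'(z)/M(z)}\right).
$$
For small $\ep_0$, this function is smooth and satisfies (ii).

Assume (2.3), and put $\beta=\sqrt\al$ and $\ep=\om^{-1}\al^{-3/2}$. Then
$z=\om^{2/3}\al$ and $\beta z^{-1/2}=\om^{-1/3}$. Since
$\Ai'(-z)=-M'\sin\Theta-M\Theta'\cos\Theta$, the condition $\om Q=q/\ep\in\Z$ implies
$$
\Ai(-z)+\om^{-1/3}\tau\Ai'(-z)=0. \eqno{(2.12)}
$$
Moreover $\sin\Theta(z)=O(\om^{-1})$, so that $|\Ai'(-z)|\ge1$ for large $\om$. Set
$$
\Xi(s)=-2\pi i\om^{-2/3}e^{i\om\theta}\Ai'(-z).
$$
Its modulus is independent of $s$ and at least $\om^{-2/3}$. By (2.4) and (2.10),
both $\zeta-\al$ and $b-\sigma a$ are $O(\om^{-\infty})$. Hence (2.9) and (2.12) give
$$
U(\gamma(s))=\varsigma\,a\,\Xi+O(\om^{-\infty}). \eqno{(2.13)}
$$
The outward normal derivative $\ppp_\nu U(\gamma(s))$ is the integral (2.5) with the
amplitude $-i\om\sin(\va-s)B$. The same expansion, with $\tau=O(\om^{-1})$, yields
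$$
\ppp_\nu U(\gamma(s))=-i\om\left(b_*+O(\om^{-1})\right)\Xi,\qquad
b_*=\mathsf b[\sin(\va-s)B_0J]>0. \eqno{(2.14)}
$$
By Green's formula in $\OOO_0$,
$$
0=\mathrm{Im}\int_{\ppp\OOO_0}\overline U\,\ppp_\nu U
=-\varsigma\,\om|\Xi|^2\int_\T\left(a_0b_*+O(\om^{-1})\right)r\,ds+O(\om^{-\infty}).
$$
Therefore $\varsigma=O(\om^{-\infty})$, and (2.13) shows that $U=O(\om^{-\infty})$ on
$\ppp\OOO_0$.

\medskip\noindent
{\bf Fourth Step: the eigenvalue.}
We argue as in Moler and Payne \cite{MP}. Choose $\delta>0$ and
$\chi_1\in C^\infty(\overline{\OOO_0})$ such that $\chi_1=1$ within the distance
$\delta$ from $\ppp\OOO_0$, and $\chi_1=0$ near the holes of $\OOO$. We may assume
$p_0-p\le\delta/2$. If $x\in\OOO_0$ and $\dist(x,\ppp\OOO_0)\ge\delta$, then
$x\cdot e'(\va)+p\ge\delta/2$. Thus $U$ and $\nabla U$ are $O(\om^{-\infty})$ at such
points.

Let $\widetilde U$ be the harmonic function in $\OOO_0$ with the same boundary
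values as $U$. It is $O(\om^{-\infty})$, and so is its gradient on compact subsets.
Hence $v=\chi_1(U-\widetilde U)$ belongs to $\mathcal D(A)$, and
$\|(A-\om^2)v\|_{L^2(\OOO)}=O(\om^{-\infty})$.

On the other hand, $|\ppp_\nu U|\ge1$ by (2.14), and $|\nabla^2U|\le C\om^2$ by
(2.5). Thus $|v|\ge\om^{-3}/2$ where
$\om^{-3}\le\dist(x,\ppp\OOO_0)\le2\om^{-3}$, and so
$\|v\|_{L^2(\OOO)}\ge\om^{-5}$. Since $A$ is self-adjoint, (iii) follows.
$\blacksquare$

\section{Two properties of the curve $\Gamma$}

We show that $\Gamma$ is not extremely close to any algebraic curve of bounded
degree, and that the frequencies cannot agree along two line segments lying in
different directions from the origin.

We begin with an invariant. Let $k$ be the function, homogeneous of degree one,
which is defined in a sector by $k(\Gamma(\al,0))=1$. For a vector $v$ not parallel
to $x$, put $k_j=(v\cdot\nabla)^jk(x)$ and
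$$
\mathcal J=\frac{k_0k_2^3}{(k_0k_3+3k_1k_2)^2}. \eqno{(3.1)}
$$
The identity
$$
k(x+t(bx+cv))=(1+bt)\,k\Big(x+\frac{ct}{1+bt}v\Big)
$$
shows that the replacement of $v$ by $bx+cv$ multiplies $k_2$ by $c^2$ and
$k_0k_3+3k_1k_2$ by $c^3$. Hence $\mathcal J$ does not depend on $v$. It is
homogeneous of degree zero in $x$, and so it is a function $\mathcal J(\al)$.

We compute it with $x=(1,y)$ and $v=(0,1)$. Here $y=2\al^{3/2}/(3\pi L(\al))$, so
that $\eta=y^{2/3}$ is a smooth coordinate near $\al=0$. We have
$k(1,y)=1/L(\al)=\kappa(\eta)$, where $\kappa$ is smooth, $\kappa(0)>0$ and
$\kappa'(0)>0$. Therefore
$$
k_2=y^{-4/3}\Big(-\frac29\kappa'(0)+O(\eta)\Big),\qquad
k_0k_3+3k_1k_2=y^{-7/3}\Big(\frac8{27}\kappa(0)\kappa'(0)+O(\eta)\Big),
\eqno{(3.2)}
$$
with remainders smooth in $\eta$. Thus $\mathcal J$ is smooth and has a simple zero
at $\al=0$. We decrease $\al_0$ for the last time, so that $\mathcal J'(\al)$ and the
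two quantities in (3.2) do not vanish for $0<\al\le\al_0$.

For a polynomial $H$, let $\|H\|$ be the Euclidean norm of its coefficients.

\medskip\noindent
{\bf Lemma 2.}
{\it For each $D\in\N$, there exist a point $\al_*\in E$, a compact interval
$I\subset(0,\al_0)$ centered at $\al_*$, and integers $N_1\ge N_0\ge10$ with the
following property. Let $\om$ be sufficiently large, and let $I'\subset I$ be an
interval of length $\om^{-N_0}$ which contains a point within the distance
$\om^{-1/3}$ from $E$. Then every real polynomial $H\ne0$ in two variables of degree
at most $D$ satisfies
$$
\sup_{\al\in I'}|H(\om\Gamma(\al,1/\om))|>\om^{-N_1}\|H\|.
$$}

\noindent
{\bf Proof of Lemma 2.}
Set $h=1/\om$ and $\ell(\al)=(L(\al)-L(0))/L'(0)$. Then
$$
g(\al):=H(\om\Gamma(\al,h))=\sum_{i+j\le D}c_{ij}\,\ell(\al)^iQ(\al,h)^j,
$$
where the vector $\mathbf c=(c_{ij})$ satisfies $\|H\|\le C|\mathbf c|$. Let
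$R=\binom{D+2}2$, and let $W(\al,h)$ be the Wronskian of the $R$ functions
$\ell^iQ^j$ with respect to $\al\ppp_\al$.

In the variables $\beta=\al^{1/2}$ and $\ep=h\al^{-3/2}$, we have
$\al\ppp_\al=\frac12\beta\ppp_\beta-\frac32\ep\ppp_\ep$. Also $\ell^iQ^j$ is the
product of $\al^{i+3j/2}$ and a smooth function of $(\beta,\ep)$ which equals
$q(0,\ep)^j$ at $\beta=0$. Hence
$$
W=\al^\nu w(\beta,\ep),\qquad\nu=\sum_{i+j\le D}(i+3j/2),
$$
where $w$ is smooth up to $\beta=0$ and $\ep=0$. By Proposition 1 (ii),
$z^\nu w(0,z^{-3/2})$ is the Wronskian of the functions $z^i(\Theta(z)/\pi)^j$ with
respect to $z\ppp_z$.

We claim that the Taylor series of $w(0,\ep)$ at $\ep=0$ is not zero. Let
$\widehat\Theta$ be the asymptotic series of $\Theta$. It belongs to the
differential field $\R((z^{-1/2}))$, whose field of constants is $\R$. If the claim
were false, then the series $z^i\widehat\Theta^j$ would have zero Wronskian, and
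would be linearly dependent over $\R$. Thus $\widehat\Theta$ would be algebraic over
$\R(z)$, and so convergent for large $z$ by Puiseux's theorem. By (2.1), the series
(2.2) would converge too. This is impossible, since the ratio of its consecutive
coefficients tends to infinity in modulus.

Put $w_j(\al)=\ppp_\ep^jw(\sqrt\al,0)$. By the claim, some $w_j$ has no zeros near
$\al=0$. Hence there is a least $j_1$ such that $w_{j_1}$ does not vanish
identically on $E\cap(0,\al_0)$. We choose $\al_*$ in this set, and $I$, so that
$w_{j_1}\ne0$ on $I$. Applying (2.4) to $w_j$ with $j<j_1$, we obtain
$$
|W(\al,h)|\ge C^{-1}h^{j_1}\qquad\mbox{for $\al\in I$, $\dist(\al,E)\le h^{1/3}$}
$$
and small $h$. All the derivatives of $\ell^iQ^j$ are bounded on $I$, uniformly in
$h$. By Cramer's rule, at such $\al$ we have
$\max_{l<R}|g^{(l)}(\al)|\ge C^{-1}h^{j_1}|\mathbf c|$.

Now let $N_0=j_1+10$. Since $|g^{(R)}|\le C|\mathbf c|$, the interpolation inequality
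on an interval of length $h^{N_0}$ gives
$$
\max_{l<R}\sup_{I'}|g^{(l)}|
\le Ch^{-N_0(R-1)}\sup_{I'}|g|+Ch^{N_0}|\mathbf c|.
$$
The last term can be absorbed, and the lemma follows with $N_1=N_0R$.
$\blacksquare$
\medskip

We now fix
$$
D=10^6,\qquad\mbox{$\al_*,I,N_0,N_1$ as in Lemma 2},\qquad N=N_1+3D.
$$
From now on $X$ is a large parameter, and all the constants are independent of $X$.

Since $\det(\Gamma,\ppp_\al\Gamma)>0$ at $h=0$, we can invert the map
$(\varpi,\al)\mapsto\varpi\Gamma(\al,h/\varpi)$ near $(1,\al_*)$, smoothly in the
small parameter $h\ge0$. The inverse $(k(x,h),\mathrm a(x,h))$ is defined on a small
closed square $\mathcal U=\mathcal U_1\times\mathcal U_2$ centered at
$\Gamma(\al_*,0)$, and $k(x,0)=k(x)$. We take $\mathcal U$ so small that, for small
$h$ and all $x,x'\in\mathcal U$,
$$
0.9\le k(x,h)\le1.1,\qquad x_1/k(x',h)\in L(I). \eqno{(3.3)}
$$
For $\nn\in X\mathcal U$, we set $\om(\nn)=Xk(\nn/X,1/X)$ and
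$\al(\nn)=\mathrm a(\nn/X,1/X)$. Thus $\al(\nn)\in I$ and
$$
\nn=\om(\nn)\,\Gamma(\al(\nn),1/\om(\nn)). \eqno{(3.4)}
$$

\noindent
{\bf Lemma 3.}
{\it Let $v'=(0,1)$ and $|v|\le X^{1/20}$, and let
$0=t_0<t_1<t_2<t_3\le3X^{1/20}$ be integers. Assume that $\nn+t_iv$ and $\nn'+t_iv'$
belong to $X\mathcal U$, and that
$$
|\om(\nn+t_iv)-\om(\nn'+t_iv')|\le X^{-N},\qquad i=0,1,2,3.
$$
Then $|\al(\nn)-\al(\nn')|\le CX^{-3/5}$.}

\medskip\noindent
{\bf Proof of Lemma 3.}
The function $g(t)=\om(\nn+tv)-\om(\nn'+tv')$ satisfies $|g^{(4)}|\le CX^{-3+1/5}$ on
$[0,t_3]$. Subtracting its cubic interpolation polynomial at the points $t_i$ and
using Rolle's theorem, we obtain $|g^{(j)}(0)|\le CX^{-3+2/5}$ for $j\le3$.

Set $x=\nn/X$ and $x'=\nn'/X$. We multiply $g^{(j)}(0)$ by $X^{j-1}$ and replace
$k(\cdot,1/X)$ by $k$, at the cost of $O(X^{-1+3/20})$. This gives
$$
(v\cdot\nabla)^jk(x)=(v'\cdot\nabla)^jk(x')+O(X^{-3/5}),\qquad j=0,1,2,3.
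$$
The derivatives on the right-hand side are bounded. For them, $k_2$ and
$k_0k_3+3k_1k_2$ are bounded away from zero. In particular, $v$ is not parallel to
$x$, and (3.1) yields
$$
\mathcal J(\mathrm a(x,0))=\mathcal J(\mathrm a(x',0))+O(X^{-3/5}).
$$
Since $\mathcal J'\ne0$, the lemma follows. $\blacksquare$

\section{Proof of Theorem 1}

{\bf First Step: reduction to a counting problem.}
Set
$$
\mathcal S=\{\nn\in\Z^2\cap X\mathcal U;\ \dist(\al(\nn),E)\le X^{-1/2}\}.
$$
By Proposition 1 (i), the interior of $\mathcal U$ contains a compact set of
positive area on which $\mathrm a(x,0)\in E$. For $x$ in this set and large $X$, a
lattice point nearest to $Xx$ belongs to $\mathcal S$. Hence
$\#\mathcal S\ge C^{-1}X^2$.

We call $(\nn,\nn')\in\mathcal S\times\mathcal S$ a \emph{coincidence} if
$|\om(\nn)-\om(\nn')|\le X^{-N}$. We shall prove that
$$
\mbox{the number of coincidences is $O(X^2)$.} \eqno{(4.1)}
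$$
Assume (4.1). Then at least half of the points of $\mathcal S$ take part in a
bounded number of coincidences. Choosing such points one after another, we find
$cX^2$ points whose values $\om(\nn)$ differ pairwise by more than $X^{-N}$. By (3.4)
and Proposition 1, applied with $N+1$, each value is within $X^{-N}/4$ of some
$\sqrt{\la_j}$. With $X=\sqrt\la$, this proves the first assertion of the theorem
and hence $\la_j\le Cj$. The inequality $\la_j\ge C^{-1}j$ follows from Weyl's law.

It remains to prove (4.1). We write $\nn=(m,n)$ and $\nn'=(m',n')$. We divide the
range $X\mathcal U_2\times X\mathcal U_1$ of $(n',m)$ into $O(X^{1/25})$ equal closed
squares, with sides between $X^{49/50}$ and $2X^{49/50}$. Fix an integer
$m'\in X\mathcal U_1$ and one square $\mathcal B$, and set
$$
\mathcal Y=\{(n',m,n)\in\Z^3;\ (n',m)\in\mathcal B,\
\mbox{$(\nn,\nn')$ is a coincidence}\}.
$$
For real $(x,y)\in\mathcal B$, we define, using (3.3),
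$$
G(x,y)=\om\,Q(L^{-1}(y/\om),1/\om),\qquad\mbox{where $\om=\om(m',x)$.}
$$
Its derivatives of order $j$ are $O(X^{1-j})$, uniformly in $m'$ and $\mathcal B$.
By (3.4),
$$
n=G(n',m)+O(X^{-N})\qquad\mbox{on $\mathcal Y$.} \eqno{(4.2)}
$$

\medskip\noindent
{\bf Second Step: auxiliary polynomials.}
We use the determinant method of Bombieri and Pila \cite{BP}; see also Pila and
Wilkie \cite{PW}. We claim the following.
\begin{itemize}
\item[(a)] There is a real polynomial $F(n',m,n)\ne0$ of degree at most $D$ which
vanishes on $\mathcal Y$.
\item[(b)] For each fixed $n'$, there is a real polynomial $H(m,n)\ne0$ of degree at
most $D$ which vanishes whenever $(n',m,n)\in\mathcal Y$.
\end{itemize}
Let $K=150D$ and $R=\binom{D+3}3$, so that $R\ge2K^2$. Consider the integer matrix
whose $R$ columns are the values on $\mathcal Y$ of the monomials of degree at most
$D$. In each monomial we replace $n$ by $G(n',m)$. We then replace the result by its
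Taylor polynomial of degree $K-1$ at the center of $\mathcal B$. By (4.2), the total
error is
$$
O(X^{D-N})+O(X^{D-K/50})=O(X^{-2D}).
$$
Thus our matrix is the sum of a matrix of rank at most $K^2$ with entries $O(X^D)$,
and a matrix with entries $O(X^{-2D})$. By multilinearity, each of its $R\times R$
minors is $O(X^{DK^2-2D(R-K^2)})=o(1)$. These minors are integers, and so they
vanish. Hence the columns are linearly dependent, which proves (a). The proof of (b)
is the same, with $\binom{D+2}2\ge2K$ columns and a matrix of rank at most $K$.

\medskip\noindent
{\bf Third Step: decomposition into chains.}
We call a finite set of triples $(n',m,n)$ a \emph{chain} if the values of $n'$ are
distinct and each of $m$ and $n$ is, on this set, a convex or a concave function of
$n'$. Equivalently, each of the slopes $\Delta m/\Delta n'$ and $\Delta n/\Delta n'$
between consecutive points forms a monotone sequence. A subset of a chain is a chain.
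We prove that
$$
\mbox{$\mathcal Y$ is the union of a bounded number of chains.} \eqno{(4.3)}
$$

Let $\widetilde G$ be the Taylor polynomial of $G$ of degree $50(N+2)$ at the center
of $\mathcal B$. Then $|G-\widetilde G|\le X^{-N}$ on $\mathcal B$. For a polynomial
$H\ne0$ of degree at most $D$ and $x\in\R$, set
$$
Z(H,x)=\{y;\ (x,y)\in\mathcal B,\
|H(y,\widetilde G(x,y))|\le X^{-N_1-1}\|H\|\}.
$$
This set is defined by a polynomial in $y$ of bounded degree. Hence it has a bounded
number of components, which are closed intervals or points. We assert that
$$
\begin{array}{l}
\mbox{if $(n',m,n)\in\mathcal Y$ and $H(m,n)=0$, then $m$ lies in}\\
\mbox{a component of $Z(H,n')$ of length $O(X^{-9})$.}
\end{array} \eqno{(4.4)}
$$
Indeed, (4.2) gives $|H(m,\widetilde G(n',m))|\le CX^{D-N}\|H\|$, so that
$m\in Z(H,n')$. Put $\om=\om(\nn')$ and $y=\om L(\al)$. For $y\in Z(H,n')$ we have
$$
|H(\om\Gamma(\al,1/\om))|=|H(y,G(n',y))|\le2X^{-N_1-1}\|H\|\le\om^{-N_1}\|H\|.
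$$
The value of $\al$ corresponding to $y=m$ is $\al(\nn)+O(X^{-N})$, and so it is within
$\om^{-1/3}$ of $E$. By Lemma 2, the component containing it has length less than
$\om^{-N_0}$ in the variable $\al$. This proves (4.4).

By (b) and (4.4), each value of $n'$ occurs in $\mathcal Y$ a bounded number of times.
Let $F$ be as in (a), and put $F_x=F(x,\cdot,\cdot)$. There are at most $D$ values of
$x$ with $F_x=0$. They account for a bounded number of points of $\mathcal Y$, and we
regard each of these points as a chain.

For the other values of $x$, let $\psi_i(x)$ be the left end point of the $i$-th
component of $Z(F_x,x)$, whenever this component exists. The functions $\psi_i(x)$
and $\widetilde G(x,\psi_i(x))$ belong to semialgebraic families which depend only on
$D$ and $N$. The parameters of these families are the coefficients of $F$ and
$\widetilde G$, the vertices of $\mathcal B$, and $X$. We apply cell decomposition
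and uniform finiteness for such families \cite[Chapters 3 and 7]{vdD}. The domain of
$\psi_i$ splits into a bounded number of points and intervals, such that on each
interval both functions are of class $C^2$ and their second derivatives do not change
sign.

By (4.2) and (4.4), each remaining point of $\mathcal Y$ satisfies
$$
m=\psi_i(n')+O(X^{-9}),\qquad n=\widetilde G(n',\psi_i(n'))+O(X^{-9})
$$
for some $i$. We group the points according to $i$ and to the piece which contains
$n'$. Within one group, $n'$ determines the integers $m$ and $n$. For three points of
a group with $n_1'<n_2'<n_3'$, the integer
$$
(n_2'-n_1')(m_3-m_2)-(n_3'-n_2')(m_2-m_1)
$$
differs by $O(X^{-8})$ from the same expression formed with $\psi_i$. Hence it is
non-negative if $\psi_i$ is convex, and non-positive if $\psi_i$ is concave. The same
argument applies to $n$. Thus every group is a chain, and (4.3) is proved.

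\medskip\noindent
{\bf Fourth Step: proof of (4.1).}
We call a coincidence \emph{near} if $|\al(\nn)-\al(\nn')|\le X^{-1/2}$, and
\emph{far} otherwise.

For a near coincidence, (3.4) gives $|m-m'|\le CX^{1/2}$. If $\nn'$ is fixed, then
$(n',m)$ lies in one of at most four squares. By (4.3), there are only a bounded
number of choices of $\nn$. Hence there are $O(X^2)$ near coincidences.

For the far ones, we use a convexity argument which goes back to Jarn\'\i k \cite{J}.
Consider a chain consisting of far coincidences, and call the differences of its
consecutive points \emph{steps}. A step is \emph{short} if its length is at most
$X^{1/20}$, and \emph{long} otherwise. By convexity, the total length of the steps is
$O(X)$, so there are $O(X^{19/20})$ long steps.

The two slopes of a short step belong to a fixed set of $O(X^{1/10})$ fractions.
Since the slopes are monotone, two consecutive short steps have different directions
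at most $O(X^{1/10})$ times. On the other hand, three consecutive short steps cannot
have the same direction. Otherwise Lemma 3 would apply to their four end points, and
the first of these would be a near coincidence. Therefore the chain has
$O(X^{19/20})$ points.

Summing over the chains, the squares and $m'$, we find that the number of far
coincidences is
$$
O(X^{19/20}\cdot X^{1/25}\cdot X)=O(X^{2-1/100}).
$$
This proves (4.1), and Theorem 1 follows. $\blacksquare$

\section{Proofs of Theorems 2 and 3}

{\bf Proof of Theorem 2.}
Let $J_l$ be the Bessel function, and set
$$
H_l(\om)=\int_0^{r_0}\!\!\int_\T
f_0(\varrho e(\vartheta))J_l(\om\varrho)e^{il\vartheta}\varrho\,d\vartheta\,d\varrho.
$$
Since $f_0$ is real and non-zero, the injectivity of the Hankel transform gives an
$l\ge0$ with $H_l\not\equiv0$. This function is entire and of exponential type, and
so it has $O(X)$ zeros in $[0,X]$. Hence the sum of $\la_j^{-1}$ over the $j$ with
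$H_l(\sqrt{\la_j})=0$ converges. By Theorem 1,
$$
\sum_{j\in\mathcal I}\frac1{\la_j}=\infty,\qquad
\mathcal I=\{j;\ H_l(\sqrt{\la_j})\ne0\}. \eqno{(5.1)}
$$

Fix $j\in\mathcal I$, and put $\om=\sqrt{\la_j}$. The eigenfunctions are real analytic
in $\OOO$, and so $(P_jf)(x_0)$ is real analytic in $(y,\psi,x_0)$. Suppose that it
vanishes on a set of positive measure. Then it vanishes on
$\mathcal V\times\T\times\OOO$ for some component $\mathcal V$ of $\OOO'$. Thus an
eigenfunction $w\ne0$ for $\la_j$ satisfies
$$
\int f_0(x)\,w(y+\mathcal R_\psi x)\,dx=0,\qquad y\in\mathcal V,\ \psi\in\T.
\eqno{(5.2)}
$$
For $\varrho\le r_0$, we expand
$$
w(y+\varrho e(\vartheta))=\sum_{k\in\Z}c_k(y)J_k(\om\varrho)e^{ik\vartheta},
\qquad c_l=\om^{-l}(\ppp_1-i\ppp_2)^lw.
$$
The $l$-th Fourier coefficient of (5.2) in $\psi$ is $c_l(y)H_l(\om)$. Hence $c_l=0$
in $\mathcal V$. Applying $(\ppp_1+i\ppp_2)^l$, we obtain $\Delta^lw=0$ and so $w=0$ in
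$\mathcal V$. By analyticity $w=0$ in $\OOO$, which is a contradiction.

Therefore, outside one null set of $(y,\psi,x_0)$, we have $(P_jf)(x_0)\ne0$ for all
$j\in\mathcal I$. Together with (5.1), this proves (1.3).

The rest is the argument of \cite{CLY}, which we repeat for $L^2$ data. Let
$\mu=\mu_1-\mu_2$ and $\mathcal L(z)=\int_0^Te^{-z(T-s)}\mu(s)\,ds$. Then
$$
u_\mu(x_0,t)=\sum_{j=1}^\infty e^{-\la_j(t-T)}\mathcal L(\la_j)(P_jf)(x_0),\qquad t>T.
$$
Since $|(P_jf)(x_0)|\le C\la_j\|f\|_{L^2(\OOO)}$, the series converges absolutely and
is analytic for $t>T$. If it vanishes on $(T_1,T_2)$, then all its coefficients vanish,
by the uniqueness theorem for Dirichlet series. Thus $\mathcal L(\la_j)=0$ for
$j\in\mathcal I$. The function $\mathcal L$ is bounded and holomorphic in
$\mathrm{Re}\,z>0$, and by (5.1) its zeros violate the Blaschke condition. Hence
$\mathcal L=0$ and $\mu=0$. $\blacksquare$

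\medskip\noindent
{\bf Proof of Theorem 3.}
Nodal sets have measure zero. Thus, for almost every $x_0$, every eigenspace contains a
function which does not vanish at $x_0$. We fix such a point and set
$$
K_f(t)=\big(A^{-1/2}\sin(tA^{1/2})f\big)(x_0),\qquad t\in\R.
$$
Since $\mathcal D(A)\subset C(\overline\OOO)$, the function $K_f$ is continuous and
$\sup|K_f|\le C\|f\|_{\mathcal D(A)}$. With $\mu$ extended by zero, we have
$u_\mu(x_0,t)=(\mu*K_f)(t)$ for $t>T$.

For $n\in\N$, let $\mathcal M_n$ be the set of real $\mu$ supported in $[0,n]$ with
$\|\mu\|_{L^2(\R)}\le1$ and $\|\mu\|_{H^{-1}(\R)}\ge1/n$. By Rellich's theorem, it is
weakly compact in $L^2(\R)$. For a non-empty open interval $J$ with rational end
points, set
$$
\mathcal F_{n,J}=\{f\in\mathcal D(A);\ \mu*K_f=0\mbox{ in $J$ for some
$\mu\in\mathcal M_n$}\}.
$$
The weak compactness shows that $\mathcal F_{n,J}$ is closed. We prove that it has no
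interior points.

For $\mu\in\mathcal M_n$, the Fourier transform $\widehat\mu$ is a non-zero entire
function of exponential type, and has $O(X)$ zeros in $[0,X]$. By Theorem 1, it cannot
vanish at all the points $\sqrt{\la_j}$. By the weak compactness, there is $j_n$ such
that no $\mu\in\mathcal M_n$ satisfies $\widehat\mu(\sqrt{\la_j})=0$ for all $j\le j_n$.

Consider the finite sums $f=\sum_{j\le j'}P_jf$ with $j'\ge j_n$ and
$(P_jf)(x_0)\ne0$ for all $j\le j'$. They are dense in $\mathcal D(A)$ by the choice of
$x_0$. For such $f$,
$$
(\mu*K_f)(t)=\sum_{j\le j'}\frac{(P_jf)(x_0)}{\sqrt{\la_j}}\,
\mathrm{Im}\left(e^{it\sqrt{\la_j}}\,\widehat\mu(\sqrt{\la_j})\right).
$$
If this vanishes in $J$, then $\widehat\mu(\sqrt{\la_j})=0$ for all $j\le j'$. Hence
$f\notin\mathcal F_{n,J}$.

By Baire's theorem, the complement $\mathcal G$ of the union of all the sets
$\mathcal F_{n,J}$ is a dense $G_\delta$ set. If $\mu_1\ne\mu_2$, then a multiple of
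$\mu_1-\mu_2$ belongs to some $\mathcal M_n$, and $(T_1,T_2)$ contains some $J$. Thus
the two observations differ for every $f\in\mathcal G$. $\blacksquare$

\section{Appendix. Proof of Lemma 1}

We describe a chord of $\OOO_0$ by $(s,c)$, where $\gamma(s)$ is its initial point,
$e(s+\vartheta)$ with $0<\vartheta<\pi$ is its direction, and $c=\cos\vartheta$. The
billiard map sends a chord to its reflection at its final point. We use the KAM theorem
for convex billiards in the following form.

\medskip\noindent
{\bf Proposition A.}
{\it There exist a smooth function $\mathcal H(s,c)$ on $\T\times[1-\delta,1]$, with
$\mathcal H(s,1)=0$ and $\ppp_c\mathcal H<0$, and a closed set $E_0\subset[0,\al_0]$ of
density one at $0$, such that the curve $\{\mathcal H=\al\}$ is invariant under the
billiard map for each $\al\in E_0$.}
\medskip

The invariant curves and the estimate of their measure are due to Lazutkin \cite{L1}.
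For their smooth interpolation, see P\"oschel \cite{Po} and Kovachev and Popov
\cite{KP}; see also Popov \cite{P2}. The function $\mathcal H$ is the action variable of
the normal form in \cite{KP,P2}, measured from the boundary $c=1$.

\medskip\noindent
{\bf Proof of Lemma 1.}
By the Morse lemma, the equation $(\gamma(s)-\gamma(\va))\cdot e'(\va)=w^2$ has, for
small $|w|$, a smooth solution
$$
s=s(\va,w)=\va+\sqrt{2/r(\va)}\,w+O(w^2).
$$
The points $\gamma(s(\va,\pm w))$ are the ends of the chord with direction $e(\va)$ on
the line $x\cdot e'(\va)+p_0(\va)-w^2=0$. The function
$$
\frac12\sum_\pm\mathcal H\big(s(\va,\pm w),\cos(\va-s(\va,\pm w))\big)
$$
is smooth and even in $w$. By Whitney's theorem on even functions, it equals
$\widetilde{\mathcal H}(\va,w^2)$ with smooth $\widetilde{\mathcal H}$. It is the mean of
the values of $\mathcal H$ at this chord and at its image under the billiard map.

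We have $\widetilde{\mathcal H}(\va,0)=0$, and the derivative of $\widetilde{\mathcal H}$
in the second variable at $0$ is $-\ppp_c\mathcal H(\va,1)/r(\va)>0$. Hence the equation
$$
\widetilde{\mathcal H}(\va,p_0(\va)-p(\va,\al))=\al
$$
defines, for small $\al\ge0$, a smooth function $p$ with $p(\cdot,0)=p_0$ and
$\ppp_\al p<0$.

Let $\al\in E_0\setminus\{0\}$ and $s\in\T$, and define $\vartheta$ by
$\mathcal H(s,\cos\vartheta)=\al$. Consider the chord which arrives at $\gamma(s)$ with
direction $e(s-\vartheta)$, and the chord which leaves $\gamma(s)$ with direction
$e(s+\vartheta)$. These two chords and their images lie on the invariant curve
$\{\mathcal H=\al\}$. Thus $\widetilde{\mathcal H}=\al$ for both chords, which is the
assertion of the lemma. $\blacksquare$

\end{document}
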